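\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{hypo}{Hypothesis (H)}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\oOm}{\overline{\Omega}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bz}{\boldsymbol{z}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Convergence of a Nearest-Neighbour Particle Method for Diffusive Gradient Flows in Every Dimension}
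\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a convergent extension to every dimension of the particle method based on non-overlapping balls, which Carrillo, Patacchini, Sternberg and Wolansky justified on an interval. The balls are allowed to deform, at a bounded rate, in the direction of steepest descent of the energy. The method remains deterministic, mesh-free and variational, and only nearest neighbours interact. For linear diffusion it converges for any initial configurations whose discrete entropy is $o(\log N)$, and this order is sharp. For nonlinear diffusion it converges for well-prepared data. For smooth positive solutions the $1$-Wasserstein error, in mean square over time, is $O(N^{-1/d}\log N)$, which is optimal up to the logarithm among all $N$-point approximations. The method also has the exact critical mass of the Keller--Segel equation. The proofs replace one-dimensional convexity by affine invariance, which forces the microscopic stress to be isotropic.
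\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We prove that a deterministic system of particles with nearest-neighbour repulsion converges, in any dimension $d\geq1$, to the solution of
\begin{equation}\label{eq:pde}
\begin{cases}
\rho_t=\dv\big[\rho\nabla\big(H'(\rho)+V+W*\rho\big)\big], & t>0,\ x\in\Om,\\
\rho(0,\cdot)=\rho_0 .
\end{cases}
\end{equation}
Here $\Om$ is either $\R^d$ or a bounded connected open set with smooth boundary, through which there is no flux. The datum $\rho_0$ lies in $\cP_2(\oOm)$, the set of probability measures on $\oOm$ with finite second moment $M_2$. Except in Section \ref{subsec:KS}, the potentials $V$ and $W$ are smooth on $\R^d$ with bounded second derivatives, and $W$ is even. We write $d_p$ for the $p$-Wasserstein distance. Equation \eqref{eq:pde} is the $d_2$-gradient flow \cite{JKO,AGS} of
\[
E(\rho)=\int_\Om H(\rho)\dd x+\int V\dd\rho+\frac12\iint W(x-y)\dd\rho(x)\dd\rho(y).
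\]
The \emph{pressure} is $P(s)=sH'(s)-H(s)$, with $P(0)=0$. Linear diffusion corresponds to
\begin{equation}\label{eq:HE}\tag{HE}
H(s)=s\log s,\qquad P(s)=s .
\end{equation}
When $\Om$ is bounded we allow any $H$ in the following class, which contains \eqref{eq:HE} and the porous medium energies $s^m/(m-1)$ for all $m>1$.

\begin{hypo}
$H\in C^0([0,\infty))\cap C^\infty((0,\infty))$, $H(0)=0$, $H''>0$, $H(s)/s\to\infty$ as $s\to\infty$, and $P(s)\leq C(s+H(s)_+)$ for all $s\geq0$.
\end{hypo}

Since $E$ is infinite on atomic measures, a particle method that keeps the gradient flow structure needs a substitute for the internal energy. Carrillo, Huang, Patacchini and Wolansky \cite{CHPW} proposed to spread each particle over the ball whose diameter is the distance to its nearest neighbour. This needs no mesh, kernel or tessellation, which makes it attractive above all for $d\geq2$. Carrillo, Patacchini, Sternberg and Wolansky \cite{CPSW} proved convergence on a bounded interval, for equal weights, $V=W=0$, and well-prepared approximations of a positive $C^1$ density. They left open higher dimensions, the whole space, general weights and potentials. Their proof follows the scheme of \cite{Serfaty} and depends on the convexity of the discrete energy in one dimension.

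The theory of deterministic short-range particle systems for diffusion goes back to \cite{Oel,Russo} and is now well developed on the line; see \cite{DRR,DM,MS}. As McSwiggen and Serfaty \cite{MS} stress, the difficulty for $d\geq2$ is that convexity is lost and that the microscopic arrangement of the particles affects the limit. Two other families of methods avoid this difficulty. In blob methods \cite{CCP,CESW} the energy is mollified at a scale $\varepsilon$ such that the number $N\varepsilon^d$ of interacting neighbours diverges. The whole range $N\varepsilon^d\to\infty$ was reached by Oelschl\"ager \cite{Oel} for $m=2$, and by Kim and Park \cite{KP} for $m\geq2$ and particles with a possibly vanishing noise. In the methods of \cite{LMSS,GMN,Natale}, each evaluation of the forces requires solving a global semi-discrete optimal transport problem. For smooth solutions, the estimate of \cite{Natale} gives at best an error $O(N^{-1/(2d)})$.

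We keep the nearest-neighbour rule of \cite{CHPW,CPSW} and make one change: the ball of each particle is deformed by a matrix of determinant one. These matrices also descend the energy, subject to a speed limit $L$. In one dimension there is nothing to deform, and on $\R$ our method is exactly that of \cite{CPSW}.

Our main result, Theorem \ref{thm:linear}, is that for linear diffusion this method converges in every dimension, in $\R^d$ and in bounded domains, with potentials and general weights. No regularity of $\rho_0$ and no well-preparedness are needed; for example, the particles may start from independent samples. Theorem \ref{thm:nonlinear} treats nonlinear diffusion, for classes of energies and initial densities that contain those of \cite{CPSW}. Theorem \ref{thm:rate} gives the rate $N^{-1/d}\log N$, and Theorem \ref{thm:KS} treats the Keller--Segel equation. To our knowledge, these are the first convergence results for a deterministic nearest-neighbour gradient flow approximation of diffusion when $d\geq2$. The deformations are essential to the proofs, and we claim nothing about undeformed balls when $d\geq2$.

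The reason for the change is as follows. In a stretched rectangular lattice all nearest neighbours lie along one axis, so balls push only along that axis, whereas \eqref{eq:pde} requires an isotropic pressure. In continuum mechanics a fluid is characterised by invariance under all volume-preserving linear maps \cite{Noll}. Our energy has this invariance when the maps act on positions and shapes together. The anisotropic part of the stress therefore equals the force acting on the shapes, and the energy identity bounds that force by $O(1/L)$. No information on the microscopic arrangement is required.

Particles with variable shapes have been used before, in overlapping form: see \cite{CPCCC} for aggregation equations, \cite{Lambert} for Gaussian mixtures, and \cite{PSO} for variational optimisation of widths. For ellipsoids, our contact scale is the square root of the contact function of \cite{PW}. The proof of Theorem \ref{thm:nonlinear} uses the relative energy method \cite{LT}, which was applied to particle schemes in \cite{GMN,Natale,KP}.

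Section \ref{sec:flows} defines the flows and Section \ref{sec:main} states the results, together with three conditions that imply them. These conditions are proved in Sections \ref{sec:stress}--\ref{sec:pressure}. Section \ref{sec:ext} contains the extensions to Keller--Segel and to rough data.

\section{The gradient flows}\label{sec:flows}

We fix $T>0$. For matrices, $A:B$ and $|A|$ are the Frobenius product and norm, and $\|A\|$ is the operator norm. We write $(\nabla u)_{kl}=\p_lu_k$, $[\cdot]_\alpha$ for the H\"older seminorm, and $\nu$ for the outer normal to $\p\Om$. Conditions on $\p\Om$ are void if $\Om=\R^d$.

\subsection{Continuum gradient flow}

Set $b=\nabla V+\nabla W*\rho$. A \emph{test function} is a $\varphi\in C_c^\infty(\R^d)$ with $\p_\nu\varphi=0$ on $\p\Om$.

\begin{defn}[Weak solution]\label{def:weak}
In the case \eqref{eq:HE}, a narrowly continuous curve $\rho\colon[0,T]\to\cP_2(\oOm)$ with bounded second moments is a \emph{weak solution} if, for all $t$ and all test functions $\varphi$,
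\begin{equation}\label{eq:weak}
\int\varphi\dd\rho(t)-\int\varphi\dd\rho_0=\int_0^t\!\!\int(\Delta\varphi-b\cdot\nabla\varphi)\dd\rho(s)\dd s .
\end{equation}
\end{defn}

Uniqueness of weak solutions is classical. In $\R^d$ a weak solution is the law of the associated McKean--Vlasov diffusion \cite{Trevisan}, which is unique because the coefficients are Lipschitz \cite{Sznitman}. In a bounded domain, testing with the Neumann heat semigroup shows that the $d_1$-distance $e$ between two solutions satisfies $e(t)\leq C\int_0^t(t-s)^{-1/2}e(s)\dd s$, so $e=0$.

\begin{defn}[Regular solution]\label{def:regular}
Let $\Om$ be bounded, $\alpha\in(0,1]$ and $\gamma\in[0,1)$. A positive classical solution $\rho\in C^0([0,T]\times\oOm)\cap C^\infty((0,T]\times\oOm)$ of \eqref{eq:pde} is \emph{$(\alpha,\gamma)$-regular} if
\[
\sup_{0<t\leq T}\Big(\|\rho(t)\|_{C^{0,\alpha}(\oOm)}+t^\gamma\|\rho(t)\|_{C^{2,\alpha}(\oOm)}\Big)<\infty .
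\]
Its \emph{velocity} is $u=-\nabla H'(\rho)-b$, and the boundary condition is $u\cdot\nu=0$.
\end{defn}

\begin{rem}\label{rem:regular}
If $V=W=0$, every H\"older continuous $\rho_0$ that is positive on $\oOm$ generates a regular solution. Indeed, the equation is uniformly parabolic by the maximum principle, and the solution is H\"older continuous up to $t=0$ with some exponent $\beta\in(0,1)$. Schauder estimates on cylinders of radius $\sqrt t$ then give the required bound for $\alpha<\beta$ and $\gamma=1-(\beta-\alpha)/2$; see \cite{LSU}.
\end{rem}

\subsection{Particle method and discrete gradient flow}

Let $N\geq2$. Fix weights $w_i\in(0,1/2]$ with $\sum_iw_i=1$, and put
\[
\delta=\big(\max_iw_i\big)^{1/d}.
\]
Thus $\delta=N^{-1/d}$ for equal weights. The reference body $K$ is the closed unit ball of the norm $|\cdot|_q$ of $\ell^q$, where $2\leq q<\infty$. The choice $q=2$ leads to ellipsoids, and large $q$ to rounded parallelepipeds. The body $K$ is strictly convex with $C^1$ boundary, and it lies between the Euclidean balls of radii $1$ and $\sqrt d$. The constants in our error estimates do not depend on $q$.

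A \emph{configuration} is $\bz=(x_i,A_i)_{i=1}^N$, with distinct positions $x_i\in\Om$ and shapes $A_i\in SL(d,\R)$. Let $\cZ_N$ be the set of configurations, and write
\[
\mu_N=\sum_iw_i\delta_{x_i},\qquad \Lambda(\bz)=\max_i\max\big(\|A_i\|,\|A_i^{-1}\|\big)\geq1.
\]

\begin{defn}[Contact scale]
Let $\sigma$ be the support function of $K$. For $j\neq i$ and $y\in\p\Om$ set
\begin{equation}\label{eq:sij}
s_{ij}=\max_{|n|=1}\frac{n\cdot(x_j-x_i)}{\sigma(A_i^Tn)+\sigma(A_j^Tn)},\qquad s_{iy}=|A_i^{-1}(y-x_i)|_q .
\end{equation}
Let $J_i$ be the disjoint union of $\{j:j\neq i\}$ and $\p\Om$, and define
\[
r_i=\min_{j\in J_i}s_{ij},\qquad B_i=x_i+r_iA_iK .
\]
An index $j\in J_i$ attaining the minimum is a \emph{nearest neighbour} of $i$.
\end{defn}

By the separation theorem, $s_{ij}$ is the scale $s$ at which $x_i+sA_iK$ and $x_j+sA_jK$ first touch. Since $r_i,r_j\leq s_{ij}$, the bodies $B_i$ have disjoint interiors, and they lie in $\oOm$. The contact point is unique by strict convexity. The maximiser $n$ in \eqref{eq:sij} is the normal at that point, so it is unique too. By Danskin's theorem, $s_{ij}$ is a $C^1$ function of $\bz$, which may be differentiated with $n$ held fixed.

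\begin{defn}[Discrete energy]
Let $\varrho_i=w_i/|B_i|$ and $\rho_N=\sum_i\varrho_i\mathbf 1_{B_i}$. We set $E_N=U_N+I_N$, where
\[
U_N=\int_\Om H(\rho_N)\dd x=\sum_i|B_i|H(\varrho_i),\qquad
I_N=\sum_iw_iV(x_i)+\frac12\sum_{i\neq j}w_iw_jW(x_i-x_j).
\]
We also write $\pi_i=|B_i|P(\varrho_i)$ and $b_i=\nabla V(x_i)+\sum_{j\neq i}w_j\nabla W(x_i-x_j)$.
\end{defn}

Since $|B_i|=|K|r_i^d$, the $i$th term of $U_N$ is a function $e_i(r_i)$, and
\begin{equation}\label{eq:ei}
r_ie_i'(r_i)=-d\,\pi_i<0 .
\end{equation}
Hence $E_N$ is the maximum of the $C^1$ functions $I_N+\sum_ie_i(s_{ij(i)})$ over all choices of $j(i)\in J_i$. In particular it is locally Lipschitz.

We write tangent vectors as $(v_i,\xi_i)_i$, meaning that $\dot x_i=v_i$ and $\dot A_i=\xi_iA_i$ with $\xi_i$ trace-free. Gradients $(f_i,G_i)_i$, with $G_i$ trace-free, refer to the pairing $\sum_iw_i(f_i\cdot v_i+G_i:\xi_i)$. The \emph{subdifferential} $\p E_N(\bz)$ is the convex hull of the gradients of the functions that attain the maximum. Thus $(f,G)\in\p E_N(\bz)$ means that, for all $(v,\xi)$,
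\begin{equation}\label{eq:subdiff}
\sum_iw_i\big((f_i-b_i)\cdot v_i+G_i:\xi_i\big)=-d\sum_i\pi_i\sum_j\theta_{ij}\,D\log s_{ij}[v,\xi],
\end{equation}
where each $(\theta_{ij})_j$ is a finitely supported probability vector on the nearest neighbours of $i$. The map $\p E_N$ is locally bounded, with convex values and closed graph. Along any Lipschitz curve, at each time where $\bz$ and $E_N(\bz)$ are differentiable,
\begin{equation}\label{eq:chain}
\frac{\mathrm d}{\mathrm dt}E_N(\bz)=\sum_iw_i(f_i\cdot\dot x_i+G_i:\xi_i)\qquad\text{for every }(f,G)\in\p E_N(\bz),
\end{equation}
because each function attaining the maximum touches $E_N$ from below.

\begin{defn}[Discrete gradient flow]\label{def:flow}
Let $L>0$. A \emph{discrete gradient flow with speed limit $L$} is a locally Lipschitz curve in $\cZ_N$ such that, for almost every $t$, there is $(f,G)\in\p E_N(\bz(t))$ with
\begin{equation}\label{eq:flow}
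\dot x_i=-f_i,\qquad \dot A_i=\xi_iA_i,\qquad |\xi_i|\leq L,\qquad G_i:\xi_i=-L|G_i| .
\end{equation}
We call $\Gamma=\sum_iw_i|G_i|$ the \emph{shape force}.
\end{defn}

So $\xi_i=-LG_i/|G_i|$ whenever $G_i\neq0$. This is the generalised gradient flow \cite{MRS} of $E_N$ for the dissipation potential that equals $\frac12\sum_iw_i|v_i|^2$ if all $|\xi_i|\leq L$, and $+\infty$ otherwise. By \eqref{eq:chain} and \eqref{eq:flow},
\begin{equation}\label{eq:energy}
\frac{\mathrm d}{\mathrm dt}E_N(\bz)=-\sum_iw_i|\dot x_i|^2-L\Gamma,\qquad \Lambda(\bz(t))\leq\Lambda(\bz(0))e^{Lt}.
\end{equation}
If $\Om=\R^d$, each $s_{ij}$ is homogeneous of degree one in the positions. Taking $v_i=x_i$ and $\xi_i=0$ in \eqref{eq:subdiff} gives, in the case \eqref{eq:HE},
\begin{equation}\label{eq:moment}
\frac{\mathrm d}{\mathrm dt}M_2(\mu_N)=2d-2\sum_iw_i\,b_i\cdot x_i .
\end{equation}
Under our assumptions on $V$ and $W$, the right-hand side is at most $C(1+M_2(\mu_N))$.

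\begin{prop}\label{prop:exist}
Assume \eqref{eq:HE}, or assume {\rm(H)} with $\Om$ bounded. From every $\bz^0\in\cZ_N$ there starts a discrete gradient flow defined for all $t\geq0$.
\end{prop}

\begin{proof}
The formula $E_N=I_N+\sum_ie_i(r_i)$ makes sense for all invertible $A_i$. Near $\bz^0$, let $E^k$ be its mollification in the entries of $\bz$ by a radial kernel of radius $1/k$, and let $(f^k,G^k)$ be the gradient of $E^k$ on $\cZ_N$. Solve the locally Lipschitz system
\[
\dot x_i=-f_i^k,\qquad \dot A_i=\xi_i^kA_i,\qquad \xi_i^k=-L\,G_i^k/\max(|G_i^k|,1/k).
\]
The solutions $\bz^k$ are uniformly Lipschitz on an interval $[0,\tau]$, where $\tau>0$ is uniform for $\bz^0$ in a compact subset of $\cZ_N$. They satisfy
\[
E^k(\bz^k(\tau))+\int_0^\tau\sum_iw_i\big(|f_i^k|^2+L|G_i^k|\big)\dd t\leq E^k(\bz^0)+\frac{L\tau}k .
\]
Along a subsequence, $\bz^k\to\bz$ uniformly and $(f^k,G^k,\xi^k)\rightharpoonup(f,G,\xi)$ weakly in $L^2(0,\tau)$. The first three relations in \eqref{eq:flow} pass to the limit. The differential of $E^k$ is an average of differentials of $E_N$ at nearby points. Mazur's lemma and the closed graph property therefore give $(f,G)\in\p E_N(\bz)$ almost everywhere. By lower semi-continuity,
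\[
E_N(\bz(\tau))+\int_0^\tau\sum_iw_i\big(|f_i|^2+L|G_i|\big)\dd t\leq E_N(\bz^0).
\]
Together with \eqref{eq:chain}, this gives $\int_0^\tau\sum_iw_i(L|G_i|+G_i:\xi_i)\dd t\leq0$. Each term is non-negative, so the last relation in \eqref{eq:flow} holds.

It remains to see that a flow stays in a compact subset of $\cZ_N$ on bounded time intervals. The shapes and positions are bounded by \eqref{eq:energy} and \eqref{eq:moment}. Hence $I_N$ and the $r_i$ are bounded, and $U_N$ is bounded above. Since $H$ is superlinear, $e_i(r)\to\infty$ as $r\to0$, so each $r_i$ is bounded away from zero. As $B_i$ contains the ball of radius $r_i/\Lambda$ about $x_i$, the particles stay apart and away from $\p\Om$.
\end{proof}

We do not need uniqueness, because our results hold for every discrete gradient flow.

\begin{rem}
If $\Om=\R$, then $A_i=1$ and $|B_i|$ is the distance from $x_i$ to its nearest neighbour, as in \cite{CPSW}. If $\Om=\R^d$, $q=2$ and the $A_i$ are frozen at the identity, we recover \cite{CHPW}. In general, Carath\'eodory's theorem shows that \eqref{eq:subdiff} can be realised with at most $d(d+1)N$ non-zero coefficients $\theta_{ij}$. So even with ties there are at most $d(d+1)$ active contacts per particle on average.
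\end{rem}

\section{Main results and strategy}\label{sec:main}

From now on all initial configurations satisfy $\Lambda(\bz^0)\leq\Lambda_0$ for a fixed $\Lambda_0$; one may take $A_i(0)=I$. We set
\[
\Lambda_T=\Lambda_0e^{LT}.
\]
Constants $C$ may depend on $d,\Om,H,V,W,T,\Lambda_0$, on the solution $\rho$, and on the bounds assumed on the data. They do not depend on $N$, the weights or $q$. They do not depend on $L$ either, except in Theorem \ref{thm:rate} and its proof.

\begin{thm}[Main theorem]\label{thm:linear}
Let $d\geq1$ and assume \eqref{eq:HE}. Let $\rho_0\in\cP_2(\oOm)$, and let $\bz_N$ be discrete gradient flows with speed limits $L_N$. Suppose that $\mu_N(0)\rightharpoonup\rho_0$ narrowly with bounded second moments, and that
\begin{equation}\label{eq:scaling}
1+U_N(\bz_N(0))_+=o(L_N),\qquad L_N=o\big(\log(1/\delta_N)\big).
\end{equation}
Then
\[
\sup_{t\in[0,T]}d_1(\mu_N(t),\rho(t))\longrightarrow0,
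\]
where $\rho$ is the weak solution of \eqref{eq:pde}.
\end{thm}

\begin{rem}[Admissible data]
Take equal weights and $A_i(0)=I$. Speed limits satisfying \eqref{eq:scaling} exist as soon as $U_N(\bz_N(0))_+=o(\log N)$. Suppose the positions are independent samples of a bounded density in $\cP_2(\oOm)$. Then $\mathbb P(r_1\leq tN^{-1/d})\leq Ct$ for $t\leq1$, so $(U_N)_+$ has bounded expectation. The conclusion therefore holds in probability whenever $1\ll L_N\ll\log N$. By a diagonal argument, every $\rho_0\in\cP_2(\oOm)$ has admissible approximations.
\end{rem}

\begin{rem}[Sharpness]
For $d\geq2$, the entropy bound $o(\log N)$ cannot be relaxed to $O(\log N)$, whatever the choice of $L_N$. Let $\Om=\R^d$ and $V=W=0$, and put the particles on a uniform grid in $[0,1]^{d-1}\times\{0\}$, with $A_i=I$. Then $U_N=\frac1{d-1}\log N+O(1)$. The construction in Proposition \ref{prop:exist} commutes with reflection in the hyperplane $\R^{d-1}\times\{0\}$, so it gives a flow that never leaves this hyperplane.
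\end{rem}

For nonlinear diffusion we use the \emph{relative energy}
\[
\cR(t)=\int_\Om H\big(\rho_N(t)\,|\,\rho(t)\big)\dd x\geq0,\qquad\text{where}\quad F(s|a):=F(s)-F(a)-F'(a)(s-a).
\]

\begin{defn}[Well-preparedness]
Configurations $\bz_N^0$ are \emph{well-prepared} for $\rho_0$ if $\delta_N\to0$, $\mu_N\rightharpoonup\rho_0$ narrowly, and $\limsup_NU_N(\bz_N^0)\leq\int_\Om H(\rho_0)\dd x$.
\end{defn}

Explicit well-prepared configurations, with $q=q_N\to\infty$, are given in Lemma \ref{lem:data}.

\begin{thm}[Nonlinear diffusion]\label{thm:nonlinear}
Let $\Om$ be bounded, assume {\rm(H)}, and let $\rho$ be an $(\alpha,\gamma)$-regular solution with velocity $u$. There are $L_0$ and $C$ such that, if $L\geq L_0$ and $\eta:=\Lambda_T^3\delta^\alpha\leq1$, every discrete gradient flow satisfies
\begin{equation}\label{eq:stability}
\sup_{[0,T]}\cR+\int_0^T\Big(\sum_iw_i|\dot x_i-u(t,x_i)|^2+L\Gamma\Big)\dd t\leq C\big(\cR(0)+\eta+\epsilon_L\big).
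\end{equation}
Here $\epsilon_L=L^{1-1/\gamma}$ if $\gamma>0$, and $\epsilon_L=0$ if $\gamma=0$.

In particular, suppose that the data are well-prepared and $1\ll L_N\ll\log(1/\delta_N)$. Then the left-hand side of \eqref{eq:stability} tends to zero. Moreover $\rho_N(t)\to\rho(t)$ in $L^1(\Om)$, $d_1(\mu_N(t),\rho(t))\to0$ and $E_N(\bz_N(t))\to E(\rho(t))$, uniformly on $[0,T]$.
\end{thm}

\begin{thm}[Rate of convergence]\label{thm:rate}
Let $\Om$ be bounded, assume {\rm(H)}, and let $\rho\in C^\infty([0,T]\times\oOm)$ be a positive solution. Fix $L\geq L_0$, where $L_0$ is given by Theorem \ref{thm:nonlinear} for $(\alpha,\gamma)=(1,0)$. Suppose that $\cR(0)+d_1(\mu_N(0),\rho_0)\leq C_0\delta$. Then, for $\delta$ small enough, every discrete gradient flow satisfies
\[
\Big(\int_0^Td_1(\mu_N(t),\rho(t))^2\dd t\Big)^{1/2}\leq C\delta\log\frac1\delta .
\]
For the data of Lemma \ref{lem:data}, the right-hand side is $O(N^{-1/d}\log N)$.
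\end{thm}

This rate is optimal up to the logarithm. Indeed, if $c$ is small, any $N$ balls of radius $cN^{-1/d}$ carry at most half of the mass of the bounded density $\rho(t)$. Every $N$-point measure is therefore at $d_1$-distance at least $cN^{-1/d}/2$ from $\rho(t)$.

The proofs rest on three conditions.
\begin{enumerate}[label=(C\arabic*)]
\item\label{c1} The discrete stress is the isotropic pressure $\sum_i\pi_i\delta_{x_i}I$, up to the shape force and a small error.
\item\label{c2} The shape force $\Gamma$ tends to zero in $L^1(0,T)$.
\item\label{c3} The discrete pressure $\sum_i\pi_i\delta_{x_i}$ converges to $P(\rho)$.
\end{enumerate}
Condition \ref{c1} expresses affine invariance, and \ref{c2} comes from the dissipation of energy. For linear diffusion $\pi_i=w_i$, so the discrete pressure is $\mu_N$ itself, however poorly the bodies fill space. This is why Theorem \ref{thm:linear} needs no preparation of the data. For nonlinear diffusion we obtain \ref{c2} and \ref{c3} together from the relative energy.

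\section{Condition on the stress}\label{sec:stress}

If the particles and their shapes are moved by the same affine map, touching bodies remain in contact. The next lemma is a local form of this fact.

\begin{lem}\label{lem:stress}
Let $\bz\in\cZ_N$, $\Lambda=\Lambda(\bz)$ and $(f,G)\in\p E_N(\bz)$. Let $\alpha\in(0,1]$, and let $u\in C^1(\R^d;\R^d)$ satisfy $[\nabla u]_\alpha<\infty$ and $u\cdot\nu=0$ on $\p\Om$. Then
\begin{equation}\label{eq:stress}
\Big|\sum_iw_i\big((f_i-b_i)\cdot u(x_i)+G_i:\nabla u(x_i)\big)+\sum_i\pi_i\dv u(x_i)\Big|
\leq C\Lambda^3[\nabla u]_\alpha\sum_i\pi_ir_i^\alpha
\end{equation}
and
\begin{equation}\label{eq:Gamma}
\Gamma\leq C\Lambda^2\sum_i\pi_i,
\end{equation}
where $C$ depends only on $d$.
\end{lem}

\begin{proof}
Consider the tangent vector
\begin{equation}\label{eq:variation}
v_k=u(x_k),\qquad \xi_k=\nabla u(x_k)-\tfrac1d\dv u(x_k)\,I .
\end{equation}
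We claim that, for every nearest neighbour $j$ of $i$,
\begin{equation}\label{eq:claim}
\big|D\log s_{ij}[v,\xi]-\tfrac1d\dv u(x_i)\big|\leq C\Lambda^3[\nabla u]_\alpha\, r_i^\alpha .
\end{equation}
Since $G_k$ is trace-free, $G_k:\xi_k=G_k:\nabla u(x_k)$. So \eqref{eq:stress} follows by inserting \eqref{eq:claim} into \eqref{eq:subdiff}.

\emph{Contact between two particles.} Let $s=s_{ij}=r_i$, let $n$ be the maximiser in \eqref{eq:sij}, and put $a_k=sA_k\nabla\sigma(A_k^Tn)$ for $k=i,j$. The optimality of $n$ gives $x_j-x_i=a_i+a_j$. As $\nabla\sigma$ takes values in $K$ and $\sigma$ is homogeneous of degree one,
\begin{equation}\label{eq:ak}
|a_k|\leq\sqrt d\,\Lambda s,\qquad n\cdot a_k=s\,\sigma(A_k^Tn)\geq s/\Lambda .
\end{equation}
Differentiating \eqref{eq:sij} with $n$ fixed, we get for any tangent vector
\begin{equation}\label{eq:Ds}
D\log s_{ij}[v,\xi]=\frac{n\cdot\big((v_j-\xi_ja_j)-(v_i+\xi_ia_i)\big)}{n\cdot(a_i+a_j)} .
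\end{equation}
Let $y=x_i+a_i=x_j-a_j$ be the contact point. By Taylor's formula, both $u(x_i)+\nabla u(x_i)a_i$ and $u(x_j)-\nabla u(x_j)a_j$ are within $C[\nabla u]_\alpha(\Lambda s)^{1+\alpha}$ of $u(y)$. For the vector \eqref{eq:variation}, the numerator of \eqref{eq:Ds} is therefore
\[
\tfrac1d\dv u(x_i)\,n\cdot a_i+\tfrac1d\dv u(x_j)\,n\cdot a_j+O\big([\nabla u]_\alpha(\Lambda s)^{1+\alpha}\big).
\]
The denominator is at least $2s/\Lambda$, and $|\dv u(x_j)-\dv u(x_i)|\leq C[\nabla u]_\alpha(\Lambda s)^\alpha$. This proves \eqref{eq:claim}.

\emph{Contact with the boundary.} Let $s=s_{iy}=r_i$ with $y\in\p\Om$, and put $a_i=y-x_i$. Let $n$ be the outer unit normal to $B_i$ at $y$. It is a positive multiple of the gradient of $a\mapsto|A_i^{-1}a|_q$ at $a_i$. Hence \eqref{eq:ak} holds for $k=i$, and
\begin{equation}\label{eq:Dswall}
D\log s_{iy}[v,\xi]=-\frac{n\cdot(v_i+\xi_ia_i)}{n\cdot a_i}.
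\end{equation}
Since $y$ minimises $s_{iy}$ over $\p\Om$, the vector $n$ is normal to $\p\Om$, and so $n\cdot u(y)=0$. The same Taylor expansion gives \eqref{eq:claim}.

Finally, if $v=0$ and all $|\xi_k|\leq1$, then \eqref{eq:Ds} and \eqref{eq:Dswall} are bounded in absolute value by $\sqrt d\,\Lambda^2$. Choosing $\xi_k$ with $G_k:\xi_k=|G_k|$ in \eqref{eq:subdiff} gives \eqref{eq:Gamma}.
\end{proof}

If $\Om$ is bounded, extension to $\R^d$ shows that \eqref{eq:stress} also holds for tangent fields $u\in C^{1,\alpha}(\oOm;\R^d)$, with $C\|u\|_{C^{1,\alpha}(\oOm)}$ in place of $[\nabla u]_\alpha$.

\section{Condition on the shape force and compactness result}\label{sec:linear}

In this section we assume \eqref{eq:HE} and prove Theorem \ref{thm:linear}. We first show that the bodies are small on average and that the entropy is bounded below. Let $\ell_i=\min_{j\neq i}|x_i-x_j|$. Since $x_k+sA_kK$ contains the ball of radius $s/\Lambda$ about $x_k$,
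\begin{equation}\label{eq:rl}
r_i\leq\Lambda\ell_i/2,\qquad\text{and}\qquad |x-x_i|\leq\sqrt d\,\Lambda r_i\quad\text{for }x\in B_i .
\end{equation}

\begin{lem}\label{lem:size}
If $M_2(\mu_N)\leq M$, then
\[
\sum_iw_ir_i^{1/2}\leq C_M(\Lambda\delta)^{1/2}\qquad\text{and}\qquad U_N\geq-C_M\big(1+\Lambda\delta^{1/2}\big).
\]
\end{lem}

\begin{proof}
Let $R_i=1+\sqrt{2M}+|x_i|$. Since $w_i\leq1/2$, some $j\neq i$ has $|x_j|\leq\sqrt{2M}$, and so $\ell_i\leq R_i$. The open balls of centre $x_i$ and radius $\ell_i/2$ are disjoint, and $1+|x|\leq2R_i$ on the $i$th one. Setting $y_i=\ell_iR_i^{-1-1/d}$, we obtain
\[
\sum_iy_i^d\leq C\int_{\R^d}(1+|x|)^{-d-1}\dd x\leq C .
\]
By Jensen's inequality, $\sum_iw_iy_i\leq(\sum_iw_iy_i^d)^{1/d}\leq C\delta$. Hence
\[
\sum_iw_i\ell_i^{1/2}\leq\Big(\sum_iw_iy_i\Big)^{1/2}\Big(\sum_iw_iR_i^2\Big)^{1/2}\leq C_M\delta^{1/2},
\]
and the first estimate follows from \eqref{eq:rl}.

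The entropy of $\rho_N$ relative to the probability density $c(1+|x|)^{-d-1}$ is non-negative, and $\log(1+|x|)\leq|x|^{1/2}$. Therefore
\[
-U_N\leq C+C\int|x|^{1/2}\rho_N\dd x\leq C+C\sum_iw_i\big(|x_i|^{1/2}+(\Lambda r_i)^{1/2}\big),
\]
which gives the second estimate.
\end{proof}

\begin{lem}\label{lem:residual}
Consider a discrete gradient flow with $M_2(\mu_N(0))\leq M$ and $\Lambda_T^2\delta\leq1$. Then $M_2(\mu_N(t))\leq C_M$ on $[0,T]$, and
\begin{equation}\label{eq:C2}
\int_0^T\Gamma\dd t\leq C_M\,\frac{1+U_N(\bz(0))_+}{L}.
\end{equation}
Moreover, for every test function $\varphi$ and every $t\leq T$,
\begin{multline}\label{eq:residual}
\Big|\int\varphi\dd\mu_N(t)-\int\varphi\dd\mu_N(0)-\int_0^t\sum_iw_i\big(\Delta\varphi(x_i)-b_i\cdot\nabla\varphi(x_i)\big)\dd s\Big|\\
\leq\|D^2\varphi\|_\infty\int_0^T\Gamma\dd s+C_M[D^2\varphi]_{1/2}\,\Lambda_T^4\,\delta^{1/2}.
\end{multline}
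\end{lem}

\begin{proof}
The moment bound is trivial if $\Om$ is bounded, and otherwise follows from \eqref{eq:moment}. It implies $|I_N|\leq C_M$ and, by Lemma \ref{lem:size}, $U_N\geq-C_M$. Integrating \eqref{eq:energy} gives \eqref{eq:C2}. Next,
\[
\frac{\mathrm d}{\mathrm dt}\int\varphi\dd\mu_N=-\sum_iw_if_i\cdot\nabla\varphi(x_i).
\]
We apply Lemma \ref{lem:stress} with $u=\nabla\varphi$, $\alpha=1/2$ and $\pi_i=w_i$, bound its right-hand side by Lemma \ref{lem:size}, and integrate in time. This gives \eqref{eq:residual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
By \eqref{eq:scaling}, $\delta_N\to0$ and $\Lambda_T=\delta_N^{-o(1)}$. So Lemma \ref{lem:residual} applies for large $N$, and the right-hand side of \eqref{eq:residual} tends to zero.

The measures $\mu_N(t)$ lie in a set $\{M_2\leq C\}$, which is compact for $d_1$. On this set, $d_1$-convergence is equivalent to convergence against a suitable countable family of test functions. For each such function $\varphi$, \eqref{eq:residual} shows that $t\mapsto\int\varphi\dd\mu_N(t)$ is Lipschitz uniformly in $N$, up to an error that tends uniformly to zero. By the Arzel\`a--Ascoli theorem and a diagonal argument, every subsequence has a further subsequence that converges in $d_1$, uniformly in time, to a continuous curve $\rho$.

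Since $\nabla W(0)=0$, we have $b_i=(\nabla V+\nabla W*\mu_N)(x_i)$. Also $\nabla W*\mu_N\to\nabla W*\rho$ uniformly, because $\nabla W$ is Lipschitz. Passing to the limit in \eqref{eq:residual} gives \eqref{eq:weak}. Weak solutions are unique, so the whole sequence converges.
\end{proof}

\section{Condition on the pressure}\label{sec:pressure}

Throughout this section $\Om$ is bounded, (H) holds, $\rho$ is $(\alpha,\gamma)$-regular, and $\eta=\Lambda_T^3\delta^\alpha\leq1$. We write $p=H'(\rho)$. Since $\rho$ takes values in a compact interval $[a_0,a_1]\subset(0,\infty)$,
\begin{equation}\label{eq:ubounds}
\|p(t)\|_{C^{0,\alpha}}+\|P'(\rho(t))\|_{C^{0,\alpha}}\leq C,\qquad \|u(t)\|_{C^{1,\alpha}}\leq C_1t^{-\gamma}.
\end{equation}

\subsection{Preliminaries}

It is easier to differentiate the following variant of $\cR$:
\[
\cH=U_N-\sum_iw_i\,p(x_i)+\int_\Om P(\rho)\dd x .
\]

\begin{lem}\label{lem:prelim}
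For every $t\in[0,T]$ and every configuration with $\Lambda\leq\Lambda_T$,
\begin{gather}
\sum_iw_ir_i^\alpha\leq C\delta^\alpha,\qquad \sum_i\pi_i\leq C(1+\cR),\qquad\sum_i\pi_ir_i^\alpha\leq C\delta^\alpha(1+\cR),\label{eq:sums}\\
|\cH-\cR|\leq C(\Lambda\delta)^\alpha,\qquad\|\rho_N-\rho\|_{L^1}^2\leq C\cR,\qquad d_1(\mu_N,\rho)^2\leq C(\cR+\eta).\label{eq:compare}
\end{gather}
Moreover, for every $\psi\in C^{0,\alpha}(\oOm)$,
\begin{equation}\label{eq:lin}
\Big|\sum_i\pi_i\psi(x_i)-\int_\Om P(\rho)\psi\dd x-\int P'(\rho)\psi\dd(\mu_N-\rho)\Big|\leq C\|\psi\|_{C^{0,\alpha}}(\cR+\eta).
\end{equation}
\end{lem}

\begin{proof}
For $a\in[a_0,a_1]$ and $s\geq0$ we have
\begin{equation}\label{eq:pointwise}
|P(s|a)|+(a-s)_+^2\leq CH(s|a),\qquad P(s)\leq C\big(1+H(s|a)\big).
\end{equation}
For $s\in[a_0/2,2a_1]$ this follows from Taylor's formula and $H''>0$. For $s\leq a_0/2$ the left-hand sides are bounded and $H(s|a)\geq c>0$. For $s\geq2a_1$, convexity gives $H(s|a)\geq cs$. Then $H(s)_+\leq H(s|a)+Cs\leq CH(s|a)$, and we conclude by (H).

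Integrating \eqref{eq:pointwise} gives the bound on $\sum_i\pi_i=\int P(\rho_N)\dd x$. It also gives the $L^1$ bound, because $\|\rho_N-\rho\|_{L^1}=2\int(\rho-\rho_N)_+\dd x$.

Next, $r_i\leq C\delta\varrho_i^{-1/d}$. By (H) and convexity, $P(s)\leq Cs$ for $s\leq1$, so
\[
s^{1-\alpha/d}\leq1+s,\qquad P(s)s^{-\alpha/d}\leq C+P(s).
\]
Taking $s=\varrho_i$, multiplying by $|B_i|$ and summing completes the proof of \eqref{eq:sums}.

Since $|x-x_i|\leq C\Lambda r_i$ on $B_i$, it follows from \eqref{eq:sums} that
\begin{equation}\label{eq:quad}
\begin{aligned}
\Big|\int\psi\dd(\rho_N-\mu_N)\Big|&\leq C[\psi]_\alpha(\Lambda\delta)^\alpha,\\
\Big|\int_\Om P(\rho_N)\psi\dd x-\sum_i\pi_i\psi(x_i)\Big|&\leq C[\psi]_\alpha(\Lambda\delta)^\alpha(1+\cR).
\end{aligned}
\end{equation}
As $\cH-\cR=\int p\dd(\rho_N-\mu_N)$, the first line gives the rest of \eqref{eq:compare}. Finally, \eqref{eq:quad} shows that the expression in \eqref{eq:lin} differs from $\int P(\rho_N|\rho)\psi\dd x$ by at most $C\|\psi\|_{C^{0,\alpha}}\eta(1+\cR)$. By \eqref{eq:pointwise}, this integral is at most $C\|\psi\|_\infty\cR$ in absolute value.
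\end{proof}

\subsection{Proof of Theorem \ref{thm:nonlinear}}

The function $\cH$ is continuous on $[0,T]$ and locally Lipschitz on $(0,T]$. Write $u_i=u(t,x_i)$. The equation $\rho_t+\dv(\rho u)=0$ and the identity $P'(s)=sH''(s)$ give
\[
p_t+u\cdot\nabla p+P'(\rho)\dv u=0 .
\]
Using this, \eqref{eq:chain} and $u\cdot\nu=0$, we differentiate the three terms of $\cH$:
\begin{align*}
\frac{\mathrm d}{\mathrm dt}U_N&=\sum_iw_i(f_i-b_i)\cdot(\dot x_i-u_i)+\sum_iw_i(f_i-b_i)\cdot u_i-L\Gamma,\\
-\frac{\mathrm d}{\mathrm dt}\sum_iw_ip(x_i)&=-\sum_iw_i\nabla p(x_i)\cdot(\dot x_i-u_i)+\int P'(\rho)\dv u\dd\mu_N,\\
\frac{\mathrm d}{\mathrm dt}\int_\Om P(\rho)\dd x&=\int_\Om\big(P(\rho)-\rho P'(\rho)\big)\dv u\dd x .
\end{align*}
We have
\[
f_i-b_i-\nabla p(x_i)=-(\dot x_i-u_i)+b(x_i)-b_i,\qquad |b(x_i)-b_i|\leq Cd_1(\mu_N,\rho).
\]
By Young's inequality and \eqref{eq:compare}, the two terms containing $\dot x_i-u_i$ add up to at most
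\[
-\frac12\sum_iw_i|\dot x_i-u_i|^2+C(\cR+\eta).
\]
By Lemma \ref{lem:stress}, \eqref{eq:ubounds} and \eqref{eq:sums},
\[
\sum_iw_i(f_i-b_i)\cdot u_i\leq-\sum_i\pi_i\dv u(x_i)+C_1t^{-\gamma}\Gamma+Ct^{-\gamma}\eta(1+\cR).
\]
The terms containing $\dv u$ now form, up to sign, the expression in \eqref{eq:lin} with $\psi=\dv u$. Altogether,
\begin{equation}\label{eq:dH}
\frac{\mathrm d\cH}{\mathrm dt}+\frac12\sum_iw_i|\dot x_i-u_i|^2+\frac L2\Gamma\leq Ct^{-\gamma}(\cR+\eta)+\Big(C_1t^{-\gamma}-\frac L2\Big)\Gamma .
\end{equation}

Take $L_0=2C_1$. If $\gamma=0$, the last term is non-positive. If $\gamma>0$, it is non-positive for $t\geq t_L:=(2C_1/L)^{1/\gamma}$. For $t\leq t_L$ we have $Lt\leq2C_1$, so $\Lambda(\bz(t))\leq C$. Then $\Gamma\leq C(1+\cR)$ by \eqref{eq:Gamma} and \eqref{eq:sums}, and the last term is at most $Ct^{-\gamma}(1+\cR)$. Note that $\int_0^{t_L}t^{-\gamma}\dd t=C\epsilon_L$. Integrating \eqref{eq:dH} and using \eqref{eq:compare}, we obtain in both cases
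\[
\cR(t)+\frac12\int_0^t\Big(\sum_iw_i|\dot x_i-u_i|^2+L\Gamma\Big)\dd s\leq\cR(0)+C(\eta+\epsilon_L)+C\int_0^ts^{-\gamma}\cR(s)\dd s .
\]
Since $\gamma<1$, Gr\"onwall's lemma gives \eqref{eq:stability}.

For well-prepared data $\limsup_N\cH(0)\leq0$, so $\cR(0)\to0$ by \eqref{eq:compare}. The assumption on $L_N$ gives $\eta\to0$ and $\epsilon_L\to0$. The convergence of $\rho_N$ and $\mu_N$, and hence that of $I_N$, follows from \eqref{eq:compare}. The convergence of $U_N$ follows from the identity
\[
U_N-\int_\Om H(\rho)\dd x=\cR+\int_\Om p\,(\rho_N-\rho)\dd x .
\]
This completes the proof.\qed

\subsection{Well-prepared configurations}

\begin{lem}\label{lem:data}
Let $\rho_0\in C^{0,\alpha}(\oOm)$ be a positive probability density, let $h>0$ be small, and take $q\geq1/h$. There are weights and a configuration, with $\Lambda$ bounded independently of $h$, such that $N^{-1/d}$ and $\delta$ are comparable to $h$ and
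\[
d_1(\mu_N,\rho_0)\leq Ch,\qquad\int_\Om H(\rho_N|\rho_0)\dd x\leq Ch^\alpha .
\]
These configurations are well-prepared as $h\to0$. If $\rho_0\in C^\infty(\oOm)$, the weights can be chosen equal.
\end{lem}

\begin{proof}
Let $Q_1,\dots,Q_N$ be the closed cubes of a grid of spacing $h$ that lie in $\Om$. They cover $\Om$ up to a volume $O(h)$. Let $x_i$ be their centres, $A_i=I$, and $w_i$ proportional to $\int_{Q_i}\rho_0\dd x$. Then $r_i\geq h/2$ and $|K|\geq(2d^{-1/q})^d\geq2^d(1-Ch)$. Consequently
\begin{equation}\label{eq:data}
d_1(\mu_N,\rho_0)\leq Ch,\qquad\varrho_i\leq\rho_0(x_i)+Ch^\alpha .
\end{equation}
The function $H(s)/s$ is increasing, so
\[
\cH=\sum_iw_i\Big(\frac{H(\varrho_i)}{\varrho_i}-H'(\rho_0(x_i))\Big)+\int_\Om P(\rho_0)\dd x
\leq\int\frac{P(\rho_0)}{\rho_0}\dd(\rho_0-\mu_N)+Ch^\alpha\leq Ch^\alpha .
\]
This gives well-preparedness, and the bound on the relative energy follows from \eqref{eq:compare}.

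Now let $\rho_0$ be smooth. Extend it smoothly to $\R^d$, between two positive constants. The map
\[
\Psi(y)=\Big(\int_0^{y_1}\rho_0(s,y_2,\dots,y_d)\dd s,\ y_2,\dots,y_d\Big)
\]
is a diffeomorphism with Jacobian $\rho_0$; let $\Phi=\Psi^{-1}$. Take the grid cubes $Q_i\subset\Psi(\Om)$, with centres $c_i$, so that $Nh^d=1+O(h)$. Set
\[
w_i=1/N,\qquad x_i=\Phi(c_i),\qquad A_i=\rho_0(x_i)^{1/d}\nabla\Phi(c_i).
\]
With $t_i=\frac h2(1-Ch)\rho_0(x_i)^{-1/d}$, Taylor's formula gives $x_i+t_iA_iK\subset\Phi(Q_i)$. Hence $s_{iy}\geq t_i$ and $s_{ij}\geq\min(t_i,t_j)$. If $s_{ij}\leq t_i$, then $|x_i-x_j|\leq Ch$, and so $t_j\geq(1-Ch)t_i$. Therefore $r_i\geq(1-Ch)t_i$, and \eqref{eq:data} holds with $\alpha=1$. We conclude as before.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

Since $L$ is fixed, Theorem \ref{thm:nonlinear} with $(\alpha,\gamma)=(1,0)$ gives
\begin{equation}\label{eq:apriori}
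\sup_{[0,T]}\cR+\int_0^T\Gamma\dd t\leq C\delta .
\end{equation}
By \eqref{eq:compare}, this only bounds $e(t):=d_1(\mu_N(t),\rho(t))$ by $C\delta^{1/2}$. However, $\cR$ and $\Gamma$ enter the weak formulation linearly, and we exploit this by duality.

Let $\varphi(s,x)$ be smooth with $\p_\nu\varphi=0$. Apply Lemma \ref{lem:stress} to $\nabla\varphi$ and \eqref{eq:lin} to $\psi=\Delta\varphi$. Then subtract the identity
\[
\frac{\mathrm d}{\mathrm ds}\int_\Om\varphi\rho\dd x=\int_\Om\big(\rho\,\p_s\varphi+P(\rho)\Delta\varphi-\rho\,b\cdot\nabla\varphi\big)\dd x .
\]
Using \eqref{eq:sums}, \eqref{eq:apriori} and $|b_i-b(x_i)|\leq Ce$, we get
\begin{multline}\label{eq:dual}
\Big|\frac{\mathrm d}{\mathrm ds}\int\varphi\dd(\mu_N-\rho)-\int\big(\p_s\varphi+P'(\rho)\Delta\varphi-b\cdot\nabla\varphi\big)\dd(\mu_N-\rho)\Big|\\
\leq C\delta\|\nabla\varphi\|_{C^2}+\Gamma\|D^2\varphi\|_\infty+Ce\|\nabla\varphi\|_\infty .
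\end{multline}

Extend the coefficients $P'(\rho)$ and $b$ smoothly to $[0,T+1]\times\oOm$, keeping the first one positive. Fix $t\leq T$ and a $1$-Lipschitz function $g$. Let $\varphi$ solve the backward problem
\[
\p_s\varphi+P'(\rho)\Delta\varphi-b\cdot\nabla\varphi=0,\qquad\p_\nu\varphi=0,\qquad\varphi(t+\delta^2)=g .
\]
Put $\tau=t+\delta^2-s$. The Green function $\mathsf G$ of this problem satisfies the classical bounds
\[
|D_x^k\mathsf G(s,x;y)|\leq C_k\tau^{-(d+k)/2}e^{-c|x-y|^2/\tau},\qquad k\geq0;
\]
see \cite{EI}. Constants solve the problem, so $\int_\Om\mathsf G\dd y=1$. We may therefore subtract $g(x)$ from $g(y)$ in the representations of $\varphi-g$ and of the derivatives of $\varphi$. This yields
\[
\|\varphi(t)-g\|_\infty\leq C\delta,\qquad\|D^k\varphi(s)\|_\infty\leq C\tau^{(1-k)/2}\quad(k=1,2,3).
\]
Let $\kappa(r)=(r+\delta^2)^{-1/2}$. Integrating \eqref{eq:dual} over $[0,t]$ and taking the supremum over $g$, we find
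\[
e(t)\leq F(t)+C\int_0^te(s)\dd s,\qquad F(t):=C\delta\log\frac1\delta+C\int_0^t\kappa(t-s)\Gamma(s)\dd s .
\]
Gr\"onwall's lemma gives $\|e\|_{L^2(0,T)}\leq C\|F\|_{L^2(0,T)}$. By Young's convolution inequality and \eqref{eq:apriori}, the last term of $F$ has $L^2$ norm at most
\[
C\|\kappa\|_{L^2(0,T)}\|\Gamma\|_{L^1(0,T)}\leq C\delta\sqrt{\log(1/\delta)} .
\]
This proves the theorem.\qed

\section{Extensions}\label{sec:ext}

\subsection{Extension to the Keller--Segel equation}\label{subsec:KS}

One motivation for the method in \cite{CHPW,CPSW} was that it preserves the critical mass of the modified Keller--Segel equation on the line. We now obtain the corresponding property in every dimension, together with convergence.

Take $\Om=\R^d$, \eqref{eq:HE}, $V=0$ and $W=\chi\log|\cdot|$ with $\chi>0$. The critical value for \eqref{eq:pde} is $\chi=2d$; for $d=2$ it corresponds to the mass $8\pi$ \cite{BDP}. Weak solutions are defined as in Definition \ref{def:weak}, with $\int b\cdot\nabla\varphi\dd\rho$ replaced by
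\begin{equation}\label{eq:sym}
\frac\chi2\iint_{x\neq y}\frac{(\nabla\varphi(x)-\nabla\varphi(y))\cdot(x-y)}{|x-y|^2}\dd\rho(x)\dd\rho(y).
\end{equation}
The function $I_N$ is still smooth on $\cZ_N$. So local existence, \eqref{eq:energy}, \eqref{eq:moment} and Lemmas \ref{lem:stress} and \ref{lem:size} remain valid.

\begin{thm}\label{thm:KS}
Take equal weights and $1\ll L_N\ll\log N$. Suppose that $\mu_N(0)\rightharpoonup\rho_0$ narrowly, and that $M_2(\mu_N(0))$ and $U_N(\bz_N(0))$ are bounded above.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\chi<2d$, then for large $N$ every discrete gradient flow extends to $[0,T]$. Every subsequence has a further subsequence along which $\mu_N$ converges in $d_1$, uniformly on $[0,T]$, to a weak solution with bounded entropy.
\item If $\chi(1-1/N)>2d$, no discrete gradient flow exists beyond the time
\[
\frac{M_2(\mu_N(0))}{\chi(1-1/N)-2d}.
\]
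\end{enumerate}
\end{thm}

\begin{proof}
Identity \eqref{eq:moment} becomes $\frac{\mathrm d}{\mathrm dt}M_2(\mu_N)=2d-\chi(1-1/N)$. This proves (ii), and shows that $M_2\leq C$ up to time $T$ as long as the flow exists. For large $N$ we then have $\Lambda\leq N^{o(1)}$, $U_N\geq-C$ and $D:=\max_{i,j}|x_i-x_j|\leq C\sqrt N$.

The logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL} states that
\[
\int f\log f\dd x+d\iint\log|x-y|\,f(x)f(y)\dd x\dd y\geq-C_d
\]
for all bounded, compactly supported probability densities $f$. We apply it to $\rho_N$. By \eqref{eq:rl}, for $x\in B_i$ and $y\in B_j$ with $i\neq j$,
\[
\log|x-y|\leq\log|x_i-x_j|+C\Lambda^2\frac{\ell_i+\ell_j}{|x_i-x_j|}.
\]
The terms with $i=j$ contribute at most $N^{-1}\log(C\Lambda^2D)\leq C$ to the double integral. Hence
\begin{equation}\label{eq:HLS}
U_N+\frac{2d}\chi I_N\geq-C-C\Lambda^2X,\qquad X:=\frac1{N^2}\sum_{i\neq j}\frac{\ell_i}{|x_i-x_j|}.
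\end{equation}

To bound $X$, fix $j$. For $i\neq j$, the open balls of centre $x_i$ and radius $\ell_i/2$ are disjoint. They lie in the annulus $\ell_j/2\leq|x-x_j|\leq2D$, and $|x-x_j|\leq2|x_i-x_j|$ on the $i$th one. Integrating $|x-x_j|^{-d}$ over them gives
\[
\sum_{i\neq j}\Big(\frac{\ell_i}{|x_i-x_j|}\Big)^d\leq C\log\frac{4D}{\ell_j}\leq C\log\frac{4D\Lambda}{r_j}.
\]
We average over $j$, and use $U_N=-\frac1N\sum_j\log(N|K|r_j^d)$ and Jensen's inequality. This gives
\[
X\leq C\Big(\frac{\log N+(U_N)_+}N\Big)^{1/d},\qquad\text{so}\qquad\Lambda^2X\leq o(1)\big(1+(U_N)_+\big).
\]
Since $U_N\geq-C$, it follows from \eqref{eq:HLS} that
\[
E_N\geq\Big(1-\frac\chi{2d}-o(1)\Big)(U_N)_+-C .
\]

The initial energies are bounded above, and $E_N$ is non-increasing. If $\chi<2d$, we deduce that $U_N\leq C$ and $E_N\geq-C$. As in Proposition \ref{prop:exist}, the flow stays in a compact subset of $\cZ_N$ and extends to $[0,T]$. By \eqref{eq:energy}, $\int_0^T\Gamma\dd t\leq C/L_N$. Thus \eqref{eq:residual} holds with a right-hand side that tends to zero.

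The drift term in \eqref{eq:residual} is \eqref{eq:sym} evaluated at $\mu_N$, and its integrand is bounded. Compactness therefore follows as in the proof of Theorem \ref{thm:linear}. By Lemma \ref{lem:size}, $\rho_N(t)$ has the same narrow limit $\rho(t)$ as $\mu_N(t)$, and its entropy relative to $c(1+|x|)^{-d-1}$ is bounded. By lower semi-continuity, $\rho(t)$ is absolutely continuous with bounded entropy. So $\rho(t)\otimes\rho(t)$ does not charge the diagonal. The integrand of \eqref{eq:sym} is continuous off the diagonal, and we can pass to the limit.
\end{proof}

\subsection{Extension to general initial densities}

Let $\Om$ be bounded, assume (H), and let $V=W=0$. For an arbitrary probability density $\rho_0\in L^1(\Om)$, choose smooth positive probability densities $\rho_0^k\to\rho_0$ in $L^1(\Om)$. By the $L^1$ contraction property \cite{Vazquez}, the corresponding solutions converge in $C([0,T];L^1(\Om))$ to the solution $\rho$ with datum $\rho_0$. Each of them is regular by Remark \ref{rem:regular}.

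Fix speed limits with $1\ll L_h\ll\log(1/h)$. Start the particles from the configuration of Lemma \ref{lem:data} for $\rho_0^{k(h)}$, where $k(h)\to\infty$ slowly enough as $h\to0$. Theorem \ref{thm:nonlinear} then gives $\rho_N\to\rho$ in $C([0,T];L^1(\Om))$. The method thus approximates every such solution, including those with free boundaries.

This last argument uses a particular initialisation. When the diffusion is nonlinear and the solution is not regular, we do not know whether every well-prepared sequence converges.

\end{document}
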